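\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem*{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Stability of mappings in ultradifferentiable classes]{Sharp estimates for Mather's stability theorem in ultradifferentiable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
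We determine the loss of regularity in Mather's stability theorem for strongly regular Denjoy-Carleman classes $\cC_M$, such as Gevrey classes. With every $\cC^\infty$-stable map $f$ from a compact $n$-manifold to a $p$-manifold we associate a rational number $\sigma(f)$, which is a {\L}ojasiewicz exponent of its complex critical set. The $\cC_M$ maps in the smooth equivalence class of $f$ are all equivalent through diffeomorphisms of class $\cC_{M^s}$ if and only if $s\geq\sigma(f)$. The largest value of $\sigma(f)$ is $p$ for $n\geq p$ and $\lfloor (p+1)/(p-n+1)\rfloor$ for $n<p$. There is no loss exactly for fold maps and immersions. The proof rests on a Malgrange preparation theorem for modules with $\cC_M$ coefficients, in which the loss does not depend on the number of variables.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a compact manifold of dimension $n$ and $Y$ a manifold of dimension $p$, both real-analytic and without boundary. Two maps $f,f':X\to Y$ are \emph{equivalent} if
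\begin{equation*}
f'\circ\phi=\psi\circ f
\end{equation*}
for some diffeomorphisms $\phi$ of $X$ and $\psi$ of $Y$. A smooth map is \emph{stable} if its equivalence class is open in the $\cC^\infty$ topology. Mather \cite{Ma2, Ma5} proved that $f$ is stable if and only if every smooth vector field $g$ along $f$ can be written
\begin{equation}\label{infstab}
g=df\,\xi+\eta\circ f
\end{equation}
with smooth vector fields $\xi$ on $X$ and $\eta$ on $Y$. This theorem, with the normal forms that accompany it, is the principal application of the $\cC^\infty$ division theorem and of Malgrange's preparation theorem \cite{GG, Mal}.

Suppose now that $f$ and $f'$ are stable, equivalent, and belong to a strongly regular Denjoy-Carleman class $\cC_M$. The model case is the Gevrey class $\cG^{1+\alpha}$, for which $M_j=(j!)^\alpha$. How regular can $\phi$ and $\psi$ be? We measure the answer on the scale of classes $\cC_{M^s}$, where $M^s=((M_j)^s)_{j\geq0}$ and $s\geq 1$.

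Much is known about division by one polynomial. Bronshtein \cite{Bro} for Gevrey classes, and Chaumat-Chollet \cite{CC1} in general, showed that division by a Weierstrass polynomial of degree $d$ leads from $\cC_M$ to $\cC_{M^d}$; see \cite{La} for finite differentiability. There is no loss for hyperbolic polynomials \cite{Bro, CC2}. Thilliez \cite{Th2} replaced $d$ by a {\L}ojasiewicz exponent, for analytic polynomials whose roots satisfy certain geometric assumptions. Similar losses occur for invariant functions \cite{Ra}. There are also results on the equivalence of function germs under changes of variables in the source, see \cite{Th1} and \cite{BK}. For maps, the term $\eta\circ f$ in \eqref{infstab} requires the preparation theorem for modules. Its classical proof divides in one variable after another, so that the losses multiply. We know of no earlier sharp estimate for this theorem in several variables, or for Mather's theorem.

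In this article we find the exact loss for every stable map. Since analytic maps are dense, we may assume that $f$ is analytic. Let $\Sigma$ be the set of complex points near $X$ at which $df$ is not onto. For a real point $x$ of $\Sigma$, let $E(x,\rho)$ be the connected component of $x$ in $\{z\in\Sigma : |f(z)-f(x)|\leq\rho\}$. We define $\sigma(f)$ as the least $s\geq1$ such that $\diam E(x,\rho)=O(\rho^{1/s})$ uniformly in $x$. Our main result, Theorem \ref{main}, is that \emph{all $\cC_M$ maps smoothly equivalent to $f$ are $\cC_{M^s}$-equivalent to $f$ if and only if $s\geq\sigma(f)$}. The same holds for germs. No assumption is made on the dimensions or on the singularities of $f$. In given dimensions, the largest value of $\sigma(f)$ is
\begin{equation*}
\sigma(n,p)=p\quad\text{if } n\geq p,\qquad \sigma(n,p)=\left\lfloor\frac{p+1}{p-n+1}\right\rfloor\quad\text{if } n<p.
\end{equation*}
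We have $\sigma(f)=1$ for fold maps and immersions, and $\sigma(f)\geq2$ in all other cases. For instance, a Whitney cusp of class $\cG^{1+\alpha}$ takes its normal form in coordinates of class $\cG^{1+2\alpha}$, a swallowtail does so in coordinates of class $\cG^{1+3\alpha}$, and neither index can be lowered.

The positive half follows from a division theorem for matrices with $\cC_M$ entries, Theorem \ref{division}. It implies that Malgrange's preparation theorem for a module with $d$ generators holds with coefficients in $\cC_{M^d}$, in any number of variables. We work at scale $r$ in the source and $r^\sigma$ in the target, as the anisotropic estimates of \cite{Th2} suggest. The tools are holomorphic approximation in the manner of Dyn'kin \cite{Dy}, and Oka's embedding of analytic polyhedra, with bounds of the kind familiar from \cite{BT}. For the negative half, we propagate the smallness of holomorphic approximants from real points into the complex critical set. Propagation along complex plane curves is used in \cite{BK} for a different division problem. Our chains of discs and annuli are in the spirit of the complex cells of \cite{BN}.

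Section \ref{classes} collects the facts we need on Denjoy-Carleman classes. Section \ref{geometry} introduces $\sigma(f)$ and computes it in examples. Section \ref{ext} contains two lemmas of complex analysis, which are used in Section \ref{divest} to prove the division theorem. The main result is proved and discussed in Section \ref{stab}.

\section{Denjoy-Carleman classes}\label{classes}

\subsection{Notation}
We write $B(a,r)$ for an open ball in complex space. For $K\subset\R^k$, we put $K[r]=\{z\in\C^k:\dist(z,K)<r\}$. The space of bounded holomorphic functions on $\Omega$, with the supremum norm, is $H^\infty(\Omega)$. The letters $c$ and $C$ denote positive constants which may change from line to line and do not depend on the small parameters. We write $O(r^\infty)$ for a quantity which is $O(r^k)$ for every $k$.

\subsection{Some properties of sequences}
A sequence $M$ is \emph{strongly regular} if it is increasing and logarithmically convex, with $M_0=1$, and if
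\begin{equation*}
M_{j+k}\leq C^{j+k}M_jM_k,\qquad \sum_{j\geq k}\frac{M_j}{(j+1)M_{j+1}}\leq C\frac{M_k}{M_{k+1}}.
\end{equation*}
All sequences below are strongly regular. This property passes from $M$ to $M^s$ for $s\geq1$. Put $h_M(t)=\inf_j t^jM_j$ and $\omega_M=-\log h_M$. Then $h_{M^s}(t^s)=h_M(t)^s$. For every $a\geq1$ there is a constant $C_a$ such that
\begin{equation}\label{hpower}
h_M(t)\leq h_M(C_at)^a,
\end{equation}
see \cite{CC}. Iterating this with $a=2$, we obtain $\gamma>0$ such that
\begin{equation}\label{homega}
\omega_M(\lambda t)\geq c\lambda^{-\gamma}\omega_M(t)\quad\text{for } 0<\lambda\leq1.
\end{equation}
In particular, $h_M(t)\leq\exp(-ct^{-\gamma})$ for small $t$.

\subsection{Classes, cutoffs and approximation}
A smooth function $u$ is of class $\cC_M$ if it satisfies $|D^Ju|\leq C^{|J|+1}J!\,M_{|J|}$ locally, for all multi-indices $J$. The class $\cC_M$ has partitions of unity. It is stable under derivation, composition, division by a coordinate, implicit functions and flows \cite{Ko1, Ko2}. It is contained in the union $\cG$ of all Gevrey classes.

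Given a sequence $N$, a number $L\geq1$ and an open set $O\subset\R^k$, put
\begin{equation*}
\|u\|_L=\sum_J\frac{\sup_O|D^Ju|}{J!\,L^{|J|}N_{|J|}}.
\end{equation*}
This norm defines a Banach algebra of $\cC_N$ functions. By the Cauchy inequalities, if $u$ is holomorphic and bounded by $1$ on $O[\rho]$, then
\begin{equation}\label{cauchy}
\|u\|_L\leq C/h_N(cL\rho),
\end{equation}
where $c$ and $C$ do not depend on $L$ or $\rho$. The same bound holds for suitable cutoff functions.

\begin{lem}\label{cutoff}
For $L\geq1$ and $0<\rho\leq1$, there is a partition of unity on $\R^k$, indexed by a lattice of mesh $c\rho$, whose members satisfy \eqref{cauchy} and have supports of diameter less than $\rho/2$.
\end{lem}
\begin{proof}
By \cite{Bru, CC}, for every $\varepsilon>0$ there is a function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $|\chi^{(j)}|\leq C\varepsilon^jj!N_j/h_N(c\varepsilon)$. Normalize its integral and convolve it with the indicator function of $[0,1]$. The integer translates of the result have sum $1$. It remains to take tensor products, rescale with $\varepsilon=cL\rho$, and use \eqref{hpower}.
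\end{proof}

We use H\"ormander's theorem \cite{Ho} in the following form. Let $\Omega$ be a pseudoconvex open subset of a fixed ball of $\C^k$, and let $\alpha$ be a smooth, bounded, $\bar\partial$-closed $(0,1)$-form on $\Omega$. The solution of $\bar\partial v=\alpha$ of minimal $L^2$ norm depends linearly on $\alpha$, and
\begin{equation}\label{horm}
|v(z)|\leq C\dist(z,\partial\Omega)^{-k}\sup|\alpha|.
\end{equation}

A smooth function $u$ of real variables has an \emph{almost holomorphic extension} $\tilde u$, that is, a smooth extension for which $\bar\partial\tilde u$ is flat at real points. Two such extensions differ by a function which is flat at real points. If $u$ is of class $\cC_M$, Whitney's extension theorem \cite{Bru, CC} allows us to take $\tilde u$ of class $\cC_M$, and we always do so. By Taylor's formula, a $\cC_M$ function which is flat at real points is locally $O(h_M(C|\Im z|))$.

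\begin{lem}\label{approx}
Let $K$ be a finite union of disjoint compact convex subsets of $\R^k$, and let $u$ be of class $\cC_M$ near $K$. For small $r$, there is a holomorphic function $u_r$ on $K[r]$ with $|u_r-\tilde u|\leq h_M(Cr)$.
\end{lem}
\begin{proof}
Solve $\bar\partial v=\bar\partial\tilde u$ on $K[2r]$ and put $u_r=\tilde u-v$. The factor $Cr^{-k}$ from \eqref{horm} is absorbed by means of \eqref{hpower}.
\end{proof}

\section{Critical points and geometric properties}\label{geometry}

\subsection{Geometric objects associated with a matrix}
Let $S$ be a finite subset of $\R^n$. Let $A(x,t)$ be a real matrix with $d$ rows, whose entries are germs of class $\cG$ at $S\times\{0\}\subset\R^n\times\R^m$. We call $A$ \emph{admissible} if every smooth germ $(\R^n,S)\to\R^d$ is the sum of a constant vector and a germ $A(\cdot,0)\xi$ with $\xi$ smooth.

The cokernel of $A(\cdot,0)$ then has dimension at most $d$. Hence it is annihilated by $\mathfrak m^d$, where $\mathfrak m$ is the ideal of germs vanishing on $S$. By Nakayama's lemma, admissibility depends only on the $d$-jet of $A(\cdot,0)$. For the same reason, the cokernel does not change if it is computed with germs of class $\cG$, of class $\cC_M$, or analytic, provided $A$ belongs to that class.

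\begin{lem}\label{crude}
If $A$ is admissible, there are matrices $T_i(t)$ and $\Xi_i(x,t)$ of class $\cG$ such that
\begin{equation}\label{relation}
x_iI=T_i(t)+A(x,t)\,\Xi_i(x,t)\quad\text{for } i=1,\dots,n.
\end{equation}
\end{lem}
\begin{proof}
Division by the generic monic polynomial holds in $\cG$ by \cite{Bro, CC1}. The class $\cG$ is stable under composition, implicit functions and division by a coordinate. These are the only properties used in the classical deduction of the preparation theorem \cite[Chapter IV]{GG}. Thus a finitely generated module $P$ over the germs of class $\cG$ in $(x,t)$, with $\dim P/(t)P<\infty$, is finitely generated over the germs of class $\cG$ in $t$. Apply this to the cokernel of $A$ at each point of $S$. By Nakayama's lemma, the constant vectors generate the direct sum of these cokernels.
\end{proof}

For a complex matrix $A$, let $\delta(A)$ be the minimum of $|\nu A|$ over all unit row vectors $\nu$. This is a Lipschitz function of $A$, which vanishes exactly when $A$ is not onto. For a smooth matrix germ, we put $\delta(z,t)=\delta(\tilde A(z,t))$. Given a small compact neighborhood $K$ of $S$ in $\R^n$ and a real $t$, let $W(t,\rho)$ be the union of the connected components of
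\begin{equation*}
\{z\in\C^n:\delta(z,t)<\rho\}
\end{equation*}
which meet $K$. For $s\geq1$, we consider the following condition on $A$, or on the function $\delta$.

\smallskip
\noindent $(H_s)$\quad \emph{For some $K$, for all real $t$ near $0$ and all small $\rho$, the set $W(t,\rho)$ is covered by at most $C$ balls of radius $C\rho^{1/s}$.}
\smallskip

The components of $W(t,\rho)$ then have diameter $O(\rho^{1/s})$, so the balls can be centered in $K$. The condition can be checked separately at each point of $S$.

Suppose that $\delta$ satisfies $(H_s)$, and that another continuous function $\delta'$ satisfies
\begin{equation}\label{compare}
\delta\leq C\delta'+O(|\Im z|^\infty).
\end{equation}
Then $\delta'$ satisfies $(H_s)$. Indeed, a path issued from $K$ in $\{\delta'<\rho\}$ lies in $W(t,C\rho)$ as long as $|\Im z|\leq\rho^{1/(2s)}$. On that set $|\Im z|=O(\rho^{1/s})$, so the path never leaves it. In particular, $(H_s)$ does not depend on the choice of $\tilde A$.

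\begin{lem}\label{Hd}
An admissible matrix with $d$ rows satisfies $(H_d)$.
\end{lem}
\begin{proof}
Put $\delta_0(z,t)=\max_i|\det(z_iI-T_i(t))|$. For fixed $t$, the set $\{\delta_0<\rho\}$ is covered by $d^n$ balls of radius $\sqrt n\rho^{1/d}$. By \eqref{relation}, we have $\delta_0\leq C\delta+O(|\Im z|^\infty)$.
\end{proof}

\subsection{The exponent of a stable map}\label{exponent}
We regard $X$ and $Y$ as closed analytic submanifolds of euclidean spaces. Local coordinates on $X$ are always chosen among the ambient coordinates. Let $f:X\to Y$ be analytic and stable. We extend it holomorphically to a compact subanalytic neighborhood of $X$ in its complexification. A point is \emph{critical} if $df$ is not onto there, and $\Sigma$ denotes the set of complex critical points. Thus every point is critical when $n<p$.

Let $S$ be the set of real critical points in a fiber $f^{-1}(y_0)$. By \eqref{infstab}, it has at most $p$ elements. In local coordinates, the matrix
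\begin{equation*}
A_f(x,y)=\big(df(x),\ (f_1(x)-y_1)I,\ \dots,\ (f_p(x)-y_p)I\big)
\end{equation*}
has $p$ rows, and \eqref{infstab} shows that it is admissible at $S\times\{y_0\}$. The associated function $\delta$ satisfies
\begin{equation}\label{deltaf}
\delta(z,y)^2=\delta(df(z))^2+|f(z)-y|^2.
\end{equation}
Admissibility also implies that $f|_\Sigma$ is a finite map near each point $x_0$ of $S$.

We recall the structure of $\Sigma$ near $x_0$. Choose real bases in which $df(x_0)=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. Write $df=\left(\begin{smallmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{smallmatrix}\right)$ accordingly, and put $R_f=a_{22}-a_{21}a_{11}^{-1}a_{12}$. Then $z$ is critical if and only if $R_f(z)$ is not onto.

\emph{The map $R_f$ is a submersion at $x_0$.} Otherwise there would be a non-zero tensor $\sum\nu_i\otimes v_i$ with $\nu_i\,df(x_0)=0$, $df(x_0)v_i=0$ and $\sum\nu_i\,d^2f(x_0)(v_i,\cdot)=0$. The non-zero functional $g\mapsto\sum\nu_i\,dg(x_0)v_i$ would then vanish on the right-hand side of \eqref{infstab}.

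It follows that $\Sigma$ has pure dimension $\min(n,p-1)$. It also follows that, above a suitable neighborhood of $x_0$, the set
\begin{equation*}
\hS=\{(z,\nu):\nu\neq0,\ \nu\,df(z)=0\}
\end{equation*}
is a connected complex manifold, along which $(z,\nu)\mapsto\nu\,df(z)$ is a submersion. Functions on $\Sigma$ will also be viewed as functions on $\hS$.

\begin{lem}\label{invariance}
Let $f_\theta\circ\phi_\theta=\psi_\theta\circ f$, where $\phi_\theta$ and $\psi_\theta$ are local diffeomorphisms which are jointly smooth with respect to a parameter $\theta$. If $A_f$ satisfies $(H_s)$ at a point, then so does $A_{f_\theta}$ at the corresponding point, with parameter $t=(y,\theta)$.
\end{lem}
\begin{proof}
The identity and its derivative hold for almost holomorphic extensions, up to $O(|\Im z|^\infty)$. The extensions of $\phi_\theta$ and $\psi_\theta$ are local diffeomorphisms preserving real points. In view of \eqref{deltaf}, we obtain \eqref{compare} after these changes of variables.
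\end{proof}

Let $E(x,\rho)$ be as in the Introduction, and let $\Delta(\rho)$ be the supremum of $\diam E(x,\rho)$ over all real critical points $x$. We put $\Delta=0$ if there are none. We define
\begin{equation*}
\sigma(f)=\inf\{s\geq1:\Delta(\rho)=O(\rho^{1/s})\text{ as }\rho\to0\}.
\end{equation*}
For the properties of subanalytic families used below, see \cite{BM, DM}.

\begin{prop}\label{sigma}
The matrix $A_f$ satisfies $(H_s)$ at $x_0$ if and only if $\diam E(x,\rho)=O(\rho^{1/s})$ uniformly for real critical points $x$ near $x_0$. The infimum $\sigma(f)$ is attained. It is a rational number in $[1,p]$ and depends only on the $\cC^\infty$ equivalence class of $f$.
\end{prop}
\begin{proof}
Condition $(H_s)$ gives the estimate, since $E(x,\rho)\subset W(f(x),C\rho)$.

Conversely, assume the estimate, and let $W_0$ be a component of $W(y,\rho)$. It has diameter $O(\rho^{1/p})$ by Lemma \ref{Hd}, so it stays near $x_0$. Consider the pairs $(z,\nu)$ with $z\in W_0$, $|\nu|=1$ and $|\nu A_f(z,y)|<\rho$. The sublevel sets of a hermitian form on the unit sphere are connected, so these pairs form a connected set. This set contains a real point and lies within $C\rho$ of $\hS$. The nearest point projection onto $\hS$ is continuous there and commutes with conjugation. Hence $W_0$ lies within $C\rho$ of a set $E(x,C\rho)$ with $x$ real, and $\diam W_0=O(\rho^{1/s})$. The number of components of $\{\delta(\cdot,y)<\rho\}$ in a fixed ball is bounded, because these sets form a subanalytic family. This proves $(H_s)$.

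By Lemma \ref{Hd} and compactness, $\Delta(\rho)=O(\rho^{1/p})$. The components of the members of a subanalytic family again form such a family, so $\Delta$ is subanalytic. Thus either $\Delta$ vanishes near $0$, or $\Delta(\rho)\sim c\rho^a$ with $a$ rational and $a\geq1/p$. Invariance follows from Lemma \ref{invariance}.
\end{proof}

\subsection{A metric property of the critical set}
The next proposition is the geometric input for the lower bound. It provides annuli of size $r$ in $\Sigma$ which have very small images, and which can be reached by analytic continuation from real points.

\begin{prop}\label{annuli}
Assume $1<s<\sigma=\sigma(f)$. There are a real critical point $x_0$, a point $\hat z_0\in\hS$ above it, an integer $l\geq1$ and a constant $C_0\geq1$ with the following property. For $r$ in a sequence tending to $0$, there are real critical points $x_r\to x_0$ and holomorphic maps
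\begin{equation*}
\gamma_r:\{\zeta\in\C:1/16<|\zeta|^l<64\}\to\hS
\end{equation*}
converging uniformly to $\hat z_0$, for which \emph{(a)} and \emph{(b)} below hold after a renumbering of the coordinates. Here $y_r=f(x_r)$ and $Z=(z_1-x_{r,1})/r$.
\begin{enumerate}[\upshape(a)]
\item At $\gamma_r(\zeta)$ we have, uniformly in $\zeta$,
\begin{equation*}
Z=\zeta^l+o(1),\qquad |z-x_r|\leq C_0r,\qquad f(z)-y_r=o(r^s).
\end{equation*}
\item Let $u$ be holomorphic and bounded by $1$ on
\begin{equation*}
\Sigma_r=\{z\in\Sigma:|Z|<1/2,\ |z-x_r|<2C_0r,\ |f(z)-y_r|<r^s\},
\end{equation*}
and let $|u|\leq e^{-b}$ at the real points of $\Sigma_r$, with $b\geq 0$. Then $|u|\leq\exp(-b|\log r|^{-C})$ at all points of $\hS$ within $r^{\sigma+1}$ of $\gamma_r(\zeta)$, for $1/8\leq|\zeta|^l\leq1/4$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix an irrational number $\kappa>1$ with $\kappa s<\sigma$, and write $r=\varepsilon^\kappa$. Then $r=o(\varepsilon)$ and $\varepsilon^\sigma=o(r^s)$.

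\textit{First step: a family of paths.} We have $\Delta(\rho)\sim c\rho^{1/\sigma}$. For small $\varepsilon$, there is therefore a real critical point $x=x_r$ with $\diam E(x,C\varepsilon^\sigma)\geq\varepsilon$. We choose it subanalytically in $\varepsilon$, so that it has a limit $x_0$. The points $\hat z=(z,\nu)$ of $\hS$ with $z\in E(x,C\varepsilon^\sigma)$ and $|\nu|=1$ form a compact set. This set is connected, because its fibers are unit spheres of complex vector spaces. It thus contains a path from a real point above $x$ to a point with $|z-x|\geq c\varepsilon$. By Hardt's triviality theorem, these paths can be chosen to form a subanalytic family.

Consider the tuples
\begin{equation*}
\big(\varepsilon,\ \varepsilon^\sigma,\ x,\ \hat z,\ \varepsilon^{-\sigma}(f(z)-f(x))\big)
\end{equation*}
with $\hat z$ on the path. Their closure is a compact subanalytic set of dimension $2$. By the uniformization theorem \cite{BM}, it is the image of a compact analytic surface, on which the entries of the tuple become analytic functions. Discard the components on which $\varepsilon\equiv0$. After blowing up, each point where $\varepsilon=0$ is the origin of coordinates $w=(w_1,w_2)$ in which
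\begin{equation*}
\varepsilon=w^\alpha,\qquad z-x=w^\beta U(w),
\end{equation*}
where $U$ is analytic with values in $\C^n$, and either $U(0)\neq0$ or $U\equiv0$. Cover $\{\varepsilon=0\}$ by the interiors of finitely many closed coordinate squares. We take them so small that all these functions extend holomorphically to much larger bidiscs, on which $|U|$ is comparable to $|U(0)|$ and $\hat z$ stays in a compact part of a chart of $\hS$.

\textit{Second step: a chain of discs and annuli.} In each square, the level set $\{w^\alpha=\varepsilon\}$ consists of at most four arcs. If $U\not\equiv0$, we keep only the subarcs on which $|w^\beta|\leq c_1r$, for a small constant $c_1$. For each resulting arc $I$, put
\begin{equation*}
I^*=\{\zeta\cdot w: w\in I,\ 1/2<|\zeta|<2\},\quad\text{where }\zeta\cdot w=(\zeta^{-\alpha_2}w_1,\zeta^{\alpha_1}w_2).
\end{equation*}
If $\alpha_1\alpha_2=0$, this set is a disc. Otherwise it is parametrized by an annulus whose radii have ratio at most $r^{-C}$. By analytic continuation, the first three entries of the tuple are constant on $I^*$. The last entry is bounded. On $I^*$ we therefore have
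\begin{equation}\label{inside}
\hat z\in\hS,\qquad |f(z)-y_r|\leq C\varepsilon^\sigma,\qquad |z-x_r|\leq r/4.
\end{equation}

Stop the path at the first point where $|z-x_r|=c_2r$. If $c_2$ is small, the images of the arcs $I$ cover the stopped path. Its ends are thus joined by a chain of boundedly many of these images, each meeting the next. Let $w(r)$ be a point of the last arc corresponding to the end of the path. We pass to a sequence $r\to0$ for which $w(r)$ stays in one square.

At $w(r)$ we have $w^\alpha=\varepsilon$ and $|w^\beta|\asymp\varepsilon^\kappa$. Since $\kappa$ is irrational, $l=|\alpha_1\beta_2-\alpha_2\beta_1|$ is not zero. Hence $|w_i(r)|\asymp\varepsilon^{a_i}$, where $a_i\geq0$, $\alpha\cdot a=1$ and $\beta\cdot a=\kappa$. Irrationality also excludes $a_i=0$, so $w(r)\to0$. We may assume $U_1(0)\neq0$. Put $\gamma_r(\zeta)=\hat z((\zeta_r\zeta^{\pm1})\cdot w(r))$, where the sign and the constant $\zeta_r$, with $|\zeta_r|\asymp1$, are chosen so that $Z=\zeta^l+o(1)$. The first two properties in \eqref{inside} persist, and (a) follows.

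The map $\gamma_r$ is in fact defined on any fixed annulus when $r$ is small. We add to the chain an annulus $c_3<|\zeta|^l<2/5$, with $c_3$ so small that the parameter of $w(r)$ stays in a compact part of it.

\textit{Third step: propagation.} Near the real origin of the path, $\hS$ is the complexification of its real locus. The two-constants theorem, applied to one variable at a time, gives $|u|\leq e^{-cb}$ within distance $cr^\sigma$ of that point.

Suppose that $|u|\leq e^{-b'}$ within distance $\lambda\asymp r^\sigma$ of $\hat z(w')$, for some $w'$ in an arc $I$. In the chart of $\hS$ attached to $I$, put
\begin{equation*}
u^*(w)=\sup_{|v|\leq c\lambda}\log|u(\hat z(w)+v)|.
\end{equation*}
By \eqref{inside}, all the points involved lie above $\Sigma_r$. Thus $u^*$ is subharmonic and non-positive on $I^*$. It is at most $-b'$ on a disc of relative radius $c\lambda$ about $w'$. If $I^*$ is a disc, the harmonic measure of this small disc gives $u^*\leq-cb'/|\log r|$ on $I$. If $I^*$ is an annulus, it gives the same bound on the circle through $w'$, and the three circles theorem then gives $u^*\leq-cb'/|\log r|^2$ on $I$. The argument applies equally to the last annulus. Since the chain has bounded length, (b) follows.
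\end{proof}

\subsection{Bounds and explicit examples}\label{examples}

\begin{prop}\label{bounds}
We have $\sigma(f)\leq\sigma(n,p)$. If $n\geq p$ and all real critical points of $f$ are folds, or if $n<p$ and $f$ is an immersion, then $\sigma(f)=1$. In all other cases, $\sigma(f)\geq2$.
\end{prop}
\begin{proof}
For the first assertion, we may assume $n<p$ and $\sigma(f)>1$. Let $q$ be the integer with $q-1<\sigma(f)\leq q$, and apply Proposition \ref{annuli} with $s>q-1$. Inverting $z_1\circ\gamma_r$ near $\zeta=1$, we obtain a holomorphic curve $\Gamma(\theta)$, defined for $|\theta|<cr$, with $\Gamma_1(\theta)=\Gamma_1(0)+\theta$ and $|f\circ\Gamma-y_r|\leq r^s$. Let $\Psi$ be the Taylor polynomial of degree $q-1$ of $f\circ\Gamma-f(\Gamma(0))$. Its coefficients tend to $0$ with $r$.

Put $F(z)=f(z)-\Psi(z_1-\Gamma_1(0))$. The jet of $F$ at $\Gamma(0)$ tends to the jet of $f$ at $x_0$. For small $r$, the map $(\xi,\eta)\mapsto dF\,\xi+\eta\circ F$ is therefore onto at the level of complex $(q-1)$-jets. Restrict it to $\Gamma$, modulo $\theta^q$. The target has dimension $pq$. Since $F\circ\Gamma$ is constant modulo $\theta^q$, the fields $\eta$ contribute $p$ dimensions. The fields $\xi$ contribute at most $nq-(q-1)$, because $dF$ annihilates $\theta^i\Gamma'$ for $1\leq i\leq q-1$. Thus $q(p-n+1)\leq p+1$, as required.

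At folds and at immersive points, $\Sigma$ is smooth and $f|_\Sigma$ is an immersion. This gives the second assertion. For the third, it suffices to find a holomorphic curve in $\Sigma$ through a real point $x$ whose velocity $v$ is a non-zero vector of $\ker df(x)$. For $n<p$, we take a line. For $n\geq p$, let $x$ be a critical point which is not a fold. The determinant of $\nu\,d^2f(x)$ on $\ker df(x)$ is homogeneous in $\nu$, where $\nu\,df(x)=0$, and it has a non-trivial complex zero. Take $v\neq0$ in the kernel of the corresponding form. Then $\nu\,d^2f(x)(v,\cdot)+\nu'df(x)=0$ for some $\nu'$. Hence $(v,\nu')$ is tangent to $\hS$, which provides the curve.
\end{proof}

By Proposition \ref{sigma} and Lemma \ref{invariance}, the exponent can be computed on smooth local normal forms.

\begin{exam}\label{morin}
For $n\geq p$ and $1\leq k\leq p$, the Morin singularity $A_k$ has the normal form \cite{Mo}
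\begin{equation*}
(u,x,v)\mapsto\big(u,\ x^{k+1}+u_{k-1}x^{k-1}+\dots+u_1x+Q(v)\big),
\end{equation*}
where $u\in\R^{p-1}$ and $Q$ is a non-degenerate quadratic form. On $\Sigma$, we have $v=0$, and $x$ is a root of a monic polynomial of degree $k$ with coefficients linear in $u$. On a set $E(\cdot,\rho)$, the variable $u$ moves by $O(\rho)$, so $x$ moves by $O(\rho^{1/k})$. For $k\geq2$, the curve $u_1=-(k+1)x^k$, with the other $u_i$ equal to $0$, shows that this is optimal. The exponent is therefore $k$.

For $n<p$, the stable germs of corank one have the form
\begin{equation*}
(u,x)\mapsto\Big(u,\ x^k+\sum_{j=1}^{k-2}u_{0,j}x^j,\ \sum_{j=1}^{k-1}u_{1,j}x^j,\ \dots,\ \sum_{j=1}^{k-1}u_{p-n,j}x^j\Big),
\end{equation*}
where $u\in\R^{n-1}$, $k\geq2$ and $k(p-n+1)\leq p+1$. The same argument shows that the exponent is $k$.

These germs occur in stable maps of compact manifolds. Indeed, one can extend their polynomial parts to tori in the variables $u$ and $x$, replace $Q$ by a Morse function on a compact manifold, and perturb generically. The resulting map has only Morin singularities, in general position, and is therefore stable. Hence the bound $\sigma(n,p)$ is attained in all dimensions.
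\end{exam}

\begin{exam}
The elliptic and hyperbolic umbilics $(\R^5,0)\to(\R^4,0)$ are weighted homogeneous, with weights $(1,1,1,2,2)$ in the source and $(1,2,2,3)$ in the target. Away from the origin, they have singularities $A_k$ with $k\leq3$, and $A_3$ does occur at real points. Let $x$ be a real critical point of small weighted norm $\lambda$. If $\rho\leq c\lambda^3$, rescaling and Example \ref{morin} give $\diam E(x,\rho)\leq C\lambda(\rho/\lambda^3)^{1/3}$. If $\rho>c\lambda^3$, the points of $E(x,\rho)$ have weighted norm $O(\rho^{1/3})$, because $f|_\Sigma$ is finite. The exponent is therefore $3$.
\end{exam}

\begin{prob}
Is $\sigma(f)$ an integer for every stable map $f$?
\end{prob}

\section{On holomorphic extension and approximation}\label{ext}

\subsection{Extension from analytic polyhedra}
Let $\Omega$ be a pseudoconvex open subset of a fixed ball, and let $\mu:\Omega\to\C^q$ be holomorphic and bounded by a fixed constant. For small $\lambda$, let $P_\lambda$ be the open polydisc of radius $\lambda$ about $0$ in $\C^q$, and put $\Omega'=\{z\in\Omega:\dist(z,\partial\Omega)>\lambda\}$. The following is Oka's classical lemma, with bounds.

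\begin{lem}\label{oka}
There is a constant $C$, depending only on the dimensions and the fixed bounds, with the following properties.
\begin{enumerate}[\upshape(a)]
\item There is a linear map $u\mapsto U$ from $H^\infty(\mu^{-1}(P_\lambda))$ to $H^\infty(\Omega'\times P_{\lambda/2})$, of norm at most $\lambda^{-C}$, such that $U(z,\mu(z))=u(z)$ whenever the left-hand side is defined.
\item If $U\in H^\infty(\Omega\times P_\lambda)$ vanishes on the graph of $\mu$, then $U=\sum_k(w_k-\mu_k(z))Z_k$ on $\Omega'\times P_{\lambda/2}$, where the $Z_k$ are holomorphic and $\|Z_k\|\leq\lambda^{-C}\|U\|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega_k$ be the set of points $(z,w_{k+1},\dots,w_q)$ with $z\in\Omega$, $|\mu_i(z)|<\lambda$ for $i\leq k$, and $|w_i|<\lambda$ for $i>k$. It is pseudoconvex, and we identify it with the hypersurface $w_k=\mu_k(z)$ of $\Omega_{k-1}$. We shall shrink these sets a bounded number of times, by removing from $\Omega$ a $c\lambda$-neighborhood of its boundary and lowering the radius by $c\lambda$. Shrinking preserves pseudoconvexity. After the first shrinking we have $|d\mu|\leq C/\lambda$, so each further one leaves a margin of at least $c\lambda^2$.

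Let $u\in H^\infty(\Omega_k)$. Let $\chi$ be supported in the disc of radius $\lambda$ and equal to $1$ on a slightly smaller disc, with $|d\chi|\leq C/\lambda$. On a shrinking of $\Omega_{k-1}$, the form $u\,\bar\partial(\chi\circ\mu_k)/(w_k-\mu_k)$ is smooth, closed, and bounded by $\lambda^{-C}\|u\|$. Write it as $\bar\partial v$ using \eqref{horm}. Then $(\chi\circ\mu_k)u-(w_k-\mu_k)v$ is a holomorphic extension of $u$, bounded by $\lambda^{-C}\|u\|$ after a further shrinking. Doing this for $k=q,\dots,1$ proves (a).

For (b), suppose that $U$ vanishes on $\Omega_k$. Its restriction to $\Omega_{k-1}$ is divisible by $w_k-\mu_k$. By the maximum principle in $w_k$, the quotient is bounded by $C\|U\|/\lambda$ after shrinking. Extend the quotient to a function $Z_k$ on a shrinking of $\Omega_0$, as above. Then $U-(w_k-\mu_k)Z_k$ vanishes on $\Omega_{k-1}$, and we conclude by descending induction.
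\end{proof}

\subsection{Polynomial approximation on small balls}
From now on, $\Lambda(r)$ denotes a quantity of the form $\exp(|\log r|^C)$. By \eqref{homega}, such factors are negligible compared with any negative power of $h_M(Cr)$.

\begin{lem}\label{runge}
For every integer $k\geq1$ there is $\varkappa\in\,]0,1[$ with the following property. Fix $b>0$. Let $a_1,\dots,a_k$ lie in a fixed ball of $\R^n$, and let $r$ be small. There is a linear map $h\mapsto Q$ from $H^\infty(\bigcup B(a_i,r))$ to the polynomials of degree at most $|\log r|^C$, such that the coefficients of $Q$ are bounded by $\Lambda(r)\|h\|$ and
\begin{equation*}
|h-Q|\leq r^b\|h\|\quad\text{on }\textstyle\bigcup B(a_i,\varkappa r).
\end{equation*}
\end{lem}
\begin{proof}
Let $\theta$ be a small constant depending on $k$, and put $\varkappa=(\theta/2)^k$. Start with balls of radius $r'=\varkappa r$. Whenever two centers are closer than $r'/\theta$, delete one of them and replace $r'$ by $2r'/\theta$. We end with balls of radius $r'\leq\theta r/2$ which cover the original ones, and whose centers are at least $r'/\theta$ apart.

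Let $a$ be one of the remaining centers. List the others as $a'_1,a'_2,\dots$, with distances $d_1\leq d_2\leq\cdots$ from $a$. Using the bilinear scalar product, put
\begin{equation*}
L_a(z)=\prod_i\big(d_i^{-2}\langle z-a'_i,a-a'_i\rangle\big)^{2^i}.
\end{equation*}
On $B(a,r')$ we have $|L_a-1|\leq C\theta$. On $B(a'_j,r')$, the $i$-th affine factor is bounded by $3d_j/d_1$ for $i<j$, by $\theta d_1/d_j$ for $i=j$, and by $3$ for $i>j$. Since $\sum_{i<j}2^i<2^j$, we get $|L_a|\leq C\theta$ there. We fix $\theta$ so that $C\theta\leq1/8$.

The iterates of $w\mapsto3w^2-2w^3$ converge quadratically to $0$ for $|w|\leq1/8$, and to $1$ for $|w-1|\leq1/8$. Compose $L_a$ with the $i$-th iterate, where $2^i\asymp|\log r|^3$. We obtain a polynomial $L'_a$ of degree at most $|\log r|^C$, with coefficients bounded by $\Lambda(r)$. Up to an error $\exp(-c|\log r|^3)$, it equals $1$ on $B(a,r')$ and $0$ on the other balls.

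Let $Q_a$ be the Taylor polynomial of $h$ at $a$, of degree about $C|\log r|$. It approximates $h$ within $r^{b+1}\|h\|$ on $B(a,r')$, and it is bounded by $\exp(C|\log r|^2)\|h\|$ on fixed balls. Then $Q=\sum_aL'_aQ_a$ has the required properties.
\end{proof}

\section{Division with estimates}\label{divest}

\subsection{A local division formula}\label{local}
Let $A$ be an admissible matrix of class $\cC_M$ with $d$ rows, which satisfies $(H_\sigma)$ for some $\sigma\geq1$. Let $g(x,t)$ be a $\cC_M$ germ at $S\times\{0\}$ with values in $\R^d$, and put $N=M^\sigma$. We take for $K$ a union of small disjoint closed balls about the points of $S$, and for $K'$ a small closed ball about $0$ in $\R^m$. Let $C_0$ be a Lipschitz constant for $\delta(z,t)$. Put
\begin{equation*}
\rho_j=10^{-j},\qquad r_j=C_1\rho_j^{1/\sigma}.
\end{equation*}
By $(H_\sigma)$, we can choose $C_1\geq3$ so that, for $t\in K'$, the set $W(t,8C_0\rho_j)$ is covered by a fixed number of balls of radius $\varkappa r_j$ centered in $K$. Here $\varkappa$ is given by Lemma \ref{runge}. The index $j$ is always assumed to be large.

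Lemma \ref{approx} provides holomorphic approximants $A_j$ and $g_j$ on $K[4r_j]\times K'[4r_j]$. By \eqref{hpower}, there is a constant $C_2$ such that, with $\epsilon_j=h_N(C_2\rho_j)$,
\begin{equation*}
|A_j-\tilde A|+|g_j-\tilde g|+|A_j-A_{j-1}|+|g_j-g_{j-1}|\leq\epsilon_j.
\end{equation*}
Again by \eqref{hpower}, we can fix $L$ so large that the bounds in \eqref{cauchy} and in Lemma \ref{cutoff} are at most $\epsilon_j^{-1/10}$ when $\rho\geq\rho_j/2$.

Let $\mu^j=(\mu^j_1,\dots,\mu^j_q)$ be the list of $d\times d$ minors of $A_j$. The formulas of Cramer and Cauchy-Binet give
\begin{equation}\label{cramer}
\mu^j_kI=A_jA_j^{(k)},\qquad \delta(A_j)^d\leq|\mu^j|,
\end{equation}
where the entries of $A_j^{(k)}$ are universal polynomials in those of $A_j$.

Fix $j$ and $t_0\in\frac12K'$. Write $\rho=\rho_j$, $r=r_j$, $\lambda=\rho^{d+1}$, $\Lambda=\Lambda(\rho)$ and $B_a=B(t_0,a\rho)$. Put
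\begin{equation*}
\Theta=\{(z,t)\in K[3r]\times B_3:\mu^j(z,t)\in P_\lambda\}.
\end{equation*}
On $\Theta$ we have $\delta(A_j)=o(\rho)$ by \eqref{cramer}, hence $\delta(z,t_0)<4C_0\rho$. Consequently,
\begin{equation*}
V=\{(z,t)\in\Theta:z\in W(t_0,8C_0\rho)\}
\end{equation*}
is open and closed in $\Theta$. Moreover,
\begin{equation}\label{nearreal}
\Theta\cap(K[3\rho]\times B_3)\subset V,
\end{equation}
because $\delta(\cdot,t_0)<7C_0\rho$ on the segment joining such a point $z$ to its nearest point in $K$. We first divide on $V'=\{(z,t)\in V:t\in B_2,\ \mu^j(z,t)\in P_{\lambda/3}\}$.

\begin{lem}\label{thin}
Let $G:K[r]\times B_2\to\C^d$ be holomorphic and bounded by $1$. There are holomorphic maps $\xi$ on $V'$ and $\eta$ on $B_2$, bounded by $\Lambda$, such that $G=A_j\xi+\eta$ on $V'$.
\end{lem}
\begin{proof}
Let $h$ belong to $\mathcal H=H^\infty(K[r])^d$, and let $Q$ be given by Lemma \ref{runge}. Apply Lemma \ref{oka}(a) to the function equal to $h-Q$ on $V$ and to $0$ on $\Theta\setminus V$. If the exponent $b$ is large enough, we obtain a map $U$ on $K[2r]\times B_2\times P_{\lambda/2}$ with $|U|\leq\|h\|/4$. On $V'$ we have
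\begin{equation*}
h-Q=U(z,t,0)+\sum_k\mu^j_kU_k,\quad\text{with } |U_k|\leq C\|h\|/\lambda.
\end{equation*}
By \eqref{cramer}, the sum is a multiple of $A_j$.

Next, apply Lemma \ref{approx} to the matrices in \eqref{relation}, in a Gevrey class containing them and $\cC_M$. We get uniformly bounded holomorphic matrices $T'_i(t)$ and $\Xi'_i(z,t)$ such that
\begin{equation*}
z_iI=T'_i(t)+A_j\Xi'_i+O(\exp(-r^{-c}))\quad\text{on } K[r]\times B_2.
\end{equation*}
Each use of this identity lowers by one the degree in $z$ of a vector monomial. Since $Q$ has degree at most $|\log r|^C$, we obtain $Q=\eta_0(t)+A_j\xi_0+R$. Here $\eta_0$ and $\xi_0$ are bounded by $\Lambda\|h\|$, and $|R|\leq\Lambda\exp(-r^{-c})\|h\|\leq\|h\|/4$ on $K[r]\times B_2$.

Put $\mathcal K(t)h=U(\cdot,t,0)+R(\cdot,t)$. Then $\mathcal K(t)$ is a linear operator on $\mathcal H$, of norm at most $1/2$, which is holomorphic in $t\in B_2$. We have shown that
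\begin{equation*}
h-\mathcal K(t)h=A_j\xi_h+\eta_h\quad\text{on } V',
\end{equation*}
where $\xi_h(z,t)$ and $\eta_h(t)$ are holomorphic, linear in $h$, and bounded by $\Lambda\|h\|$. It remains to substitute $h=(I-\mathcal K(t))^{-1}G(\cdot,t)$.
\end{proof}

We now return from $A_j$ to $A$. The important point is that the error terms are holomorphic on full tubes, so that the process can be repeated.

\begin{lem}\label{step}
Let $G$ be as in Lemma \ref{thin}, and let $O$ be the product of the interior of $K$ with the real ball $\{|t-t_0|<\rho_j/2\}$. On $O$ we have
\begin{equation*}
G=A\xi+\eta(t)+\sum_{i>j}G_i,\quad\text{with } \|\xi\|_L+\|\eta\|_L\leq\epsilon_j^{-1/5},
\end{equation*}
where $G_i$ is holomorphic on $K[r_i]\times(B_1\cap K'[r_i])$ and $|G_i|\leq\epsilon_j^{-1/5}\epsilon_i$.
\end{lem}
\begin{proof}
Take the quotient given by Lemma \ref{thin}, extend it by $0$ to the other components of the polyhedron, and apply Lemma \ref{oka}(a). We obtain a map $U$ on $K[r]\times B_{3/2}\times P_{\lambda/6}$, bounded by $\Lambda$. By \eqref{nearreal}, the map $G-\eta-A_jU$ vanishes on the graph of $\mu^j$ above $K[3\rho]\times B_{3/2}$. Lemma \ref{oka}(b) then gives
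\begin{equation*}
G=\eta+A_jU+\sum_k(w_k-\mu^j_k)Z_k\quad\text{on } K[2\rho]\times B_1\times P_{\lambda/12},
\end{equation*}
with $|Z_k|\leq\Lambda$.

For $i\geq j$, substitute $w=\mu^j-\mu^i$. This is allowed because $|\mu^j-\mu^i|\leq C\epsilon_j=o(\lambda)$. Denote by $U_i$ and $Z_{k,i}$ the resulting functions of $(z,t)$. By \eqref{cramer}, we get $G=\eta+A_i\xi_i+R_i$, where
\begin{equation*}
\xi_i=U_i-\sum_kA_i^{(k)}Z_{k,i},\qquad R_i=(A_j-A_i)U_i.
\end{equation*}
The map $\xi_i$ is holomorphic on $O[\rho_i/2]$, and $R_i$ is holomorphic on the domain stated for $G_i$. By the Cauchy inequalities in $w$, both $\xi_i-\xi_{i-1}$ and $G_i=R_i-R_{i-1}$ are bounded by $\Lambda\epsilon_i$ for $i>j$. By the choice of $L$, the maps $\xi_i$ converge to a map $\xi$ with
\begin{equation*}
\|\xi\|_L+\|\eta\|_L\leq\Lambda\Big(\epsilon_j^{-1/10}+\sum_{i>j}\epsilon_i^{9/10}\Big)\leq\epsilon_j^{-1/5}.
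\end{equation*}
Since $R_j=0$, the lemma follows on letting $i\to\infty$.
\end{proof}

\subsection{The preparation theorem}

\begin{thm}\label{division}
Let $A$ be an admissible matrix of class $\cC_M$ which satisfies $(H_\sigma)$. For every $\cC_M$ germ $g$ at $S\times\{0\}$, there are germs $\xi$ and $\eta$ of class $\cC_{M^\sigma}$ such that
\begin{equation*}
g(x,t)=A(x,t)\xi(x,t)+\eta(t).
\end{equation*}
If $A$ has $d$ rows, one can always take $\sigma=d$.
\end{thm}
\begin{proof}
A \emph{term of level $j$} is a product $b(t)G(x,t)$, where $b$ is supported in a compact set $F\subset\frac12K'$, and $G$ is bounded and holomorphic on $K[r_j]\times F[2\rho_j]$. Its \emph{weight} is $\epsilon_j^{-1/2}\|b\|_L\sup|G|$. The weight dominates the supremum of the term at real points.

Consider a term of level $j$ and weight $\varpi$. Take the partition of unity of Lemma \ref{cutoff} with $\rho=\rho_j$. Its members $\chi$ whose supports meet $F$ satisfy
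\begin{equation*}
\sum\|\chi\|_L\leq C\rho_j^{-m}\epsilon_j^{-1/10}\leq\epsilon_j^{-1/5}.
\end{equation*}
For each of them, apply Lemma \ref{step} at a point $t_0\in F\cap\operatorname{supp}\chi$, and multiply the result by $b\chi$. Each product $b\chi G_i$ is a term of level $i$. Summing over $\chi$, we write $bG$ as the sum of $A\xi+\eta$ and of terms of higher levels. Here $\|\xi\|_L+\|\eta\|_L\leq\epsilon_j^{1/10}\varpi\leq\varpi$, and the new terms have total weight at most
\begin{equation*}
\epsilon_j^{1/10}\varpi\sum_{i>j}\epsilon_i^{1/2}\leq\varpi/2.
\end{equation*}
Iterating, we see that every series of terms of large levels with finite total weight has the form $A\xi+\eta$, with $\|\xi\|_L+\|\eta\|_L<\infty$.

Now choose $b$ supported in $\frac12K'$ and equal to $1$ near $0$, with $\|b\|_L<\infty$. Then $bg=bg_j+\sum_{i>j}b(g_i-g_{i-1})$ is such a series. Taking real parts gives the result. The last assertion is Lemma \ref{Hd}.
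\end{proof}

\begin{cor}\label{malgrange}
Let $F:(\R^n,0)\to(\R^m,0)$ be a germ of class $\cC_M$, and let $A_0$ be a matrix of $\cC_M$ germs, with cokernel $P$. Let $e_1,\dots,e_d$ be vectors of $\cC_M$ germs whose classes span $P/(F_1,\dots,F_m)P$ over $\R$. Then every vector $g$ of $\cC_M$ germs can be written
\begin{equation*}
g=A_0\xi+\sum_{i=1}^d(\eta_i\circ F)e_i
\end{equation*}
with $\xi$ and $\eta_1,\dots,\eta_d$ of class $\cC_{M^d}$.
\end{cor}
\begin{proof}
The matrix $(A_0,e_1,\dots,e_d)$ is onto at $0$. It therefore has a right inverse of class $\cC_M$, and its kernel has a frame of class $\cC_M$. The last $d$ rows of this frame form a matrix $A_1$ which presents $P$ on the generators $e_i$. The matrix $(A_1,(F_1-t_1)I,\dots,(F_m-t_m)I)$ is admissible. Apply Theorem \ref{division} and put $t=F(x)$.
\end{proof}

\begin{rem}
The exponent $d$ cannot be lowered, as one sees by comparing Taylor coefficients for $F(x)=x^d$ and $A_0=0$. On the other hand, $(H_\sigma)$ takes no account of how slowly $A$ varies with $t$. For an individual Weierstrass polynomial, the exponent of \cite{Th2} can thus be smaller than ours. We shall see that for the matrices $A_f$ no improvement is possible.
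\end{rem}

\section{Stability with estimates}\label{stab}
Let $f:X\to Y$ again be analytic and stable. We fix an analytic retraction $\pi$ of a tubular neighborhood onto $Y$.

\subsection{An obstruction to equivalence}

\begin{prop}\label{obstruction}
Assume $1\leq s<\sigma(f)$. Every $\cC^\infty$ neighborhood of $f$ contains a $\cC_M$ map with a germ which is not $\cC_{M^s}$-equivalent to any germ of $f$.
\end{prop}
\begin{proof}
Put $N=M^s$ and $\sigma=\sigma(f)$, and assume the contrary.

\textit{First step: uniform bounds.} Consider real entire maps $g$ from the ambient space of $X$ to that of $Y$. Let $\mathcal E$ be their completion for the norm $\sup_J\sup|D^Jg|/(|J|!M_{|J|})$, taken on a large ball containing $X$. For $g$ in a small closed ball $\mathcal U$ about $0$ in $\mathcal E$, the map $f_g=\pi\circ(f+g)$ is of class $\cC_M$ and is $\cC^\infty$-equivalent to $f$.

Let $\mathcal E_k$ be the set of $g\in\mathcal U$ with the following property. For every $x\in X$, there are maps $\phi$ into $X$ and $\psi$ into $Y$, defined on the geodesic balls of radius $1/k$ about $x$ and $f_g(x)$, such that $\psi\circ f_g=f\circ\phi$ where both sides are defined. Moreover, in normal coordinates on these balls, their derivatives of order $j$ are bounded by $k^{j+1}j!N_j$, and the inverses of their differentials are bounded by $k$.

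The sets $\mathcal E_k$ are closed by Ascoli's theorem. They cover $\mathcal U$, by our assumption and the compactness of $X$. By Baire's theorem, one of them contains a ball of $\mathcal E$, which we may center at an entire map $g_0$. The map $f_0=f_{g_0}$ is analytic and stable, and $\sigma(f_0)=\sigma$. We apply Proposition \ref{annuli} to $f_0$, with an exponent $s'\in\,]s,\sigma[$. From now on, $\Sigma$ and the notation of that proposition refer to $f_0$.

\textit{Second step: an oscillating perturbation.} Since $f_0|_\Sigma$ is finite at $x_0$, its image is an analytic germ of dimension less than $p$ at $y_0=f_0(x_0)$. Let $H$ be a non-zero holomorphic germ of least order vanishing on it. Then $dH\circ f_0$ does not vanish identically on $\Sigma$. At a generic point of $\Sigma$, the map $f_0|_\Sigma$ is an immersion, and $\dim\Sigma$ is at least the rank of $df_0$. So $df_0$ has the same image as its restriction to $T\Sigma$. Hence
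\begin{equation}\label{double}
H\circ f_0=0\quad\text{and}\quad d(H\circ f_0)=0\quad\text{on }\Sigma\text{ near }x_0.
\end{equation}
Since $d\pi$ is onto, there is a real ambient vector $v_0$ for which the field $\mathsf v=d\pi(f+g_0)v_0$ makes the function $a=dH(f_0)\,\mathsf v$ not identically zero on $\Sigma$. As $\hS$ is connected, $a$ vanishes to finite order at $\hat z_0$.

Put
\begin{equation*}
\tau=4\omega_M(r/2),\qquad \varphi_r=e^{-\tau}\cos(\tau Z),\qquad f_r=\pi\circ(f+g_0+\varphi_rv_0).
\end{equation*}
By \eqref{homega}, we have $\log(\tau/r)=o(\tau)$. The norm of $\varphi_r$ tends to $0$, since
\begin{equation*}
e^{-\tau}\frac{(\tau/r)^j}{j!M_j}\leq\frac{e^{-\tau/2}}{h_M(r/2)}=e^{-\tau/4}.
\end{equation*}
Thus $g_0+\varphi_rv_0\in\mathcal E_k$ for small $r$. Take the corresponding maps $\phi_r$ and $\psi_r$ at the point $x_0$. Pass to a subsequence along which they converge, and compose them with the inverses of their limits. On fixed neighborhoods of $x_0$ and $y_0$, we then have
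\begin{equation*}
\psi_r\circ f_r=f_0\circ\phi_r,
\end{equation*}
where $\phi_r$ and $\psi_r$ satisfy uniform $\cC_N$ estimates and tend to the identity in the $\cC^\infty$ topology. By \eqref{double}, the function $H\circ\psi_r\circ f_r$ and its differential vanish at the real critical points of $f_r$ near $x_0$.

Put $\rho=r^{s'}$. For a large constant $C$, let $j$ be the least index at which $(C\rho)^jN_j$ is minimal. Let $H_r$ be the Taylor polynomial of degree $j-1$ of $H\circ\psi_r$ at $y_r$. The sequence $(C\rho)^iN_i$ decreases for $i\leq j$. Hence, uniformly on $B(y_r,2\rho)$, each fixed derivative of $H_r$ tends to the corresponding derivative of $H$ at $y_0$. At the real points of this ball, $H_r-H\circ\psi_r$ and its differential are $O(\rho^{-1}h_N(C\rho))$. By \eqref{homega},
\begin{equation}\label{gap}
\omega_N(C\rho)=s\,\omega_M(C^{1/s}r^{s'/s})\geq r^{-c}\tau.
\end{equation}

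\textit{Third step: the perturbed critical set.} We write $\epsilon(z)$ for any quantity of the form $\exp(-\tau(1-|Z|)+o(\tau))$. For $|Z|<3/4$ and $|z-x_r|<3C_0r$, the map $f_r-f_0$ is holomorphic, and it is bounded by $\epsilon(z)$ together with its first two derivatives. Complete $R_{f_0}$ by real linear functions $\ell$ to a system of coordinates at $x_0$. By the inverse function theorem, the equation
\begin{equation*}
(R_{f_r},\ell)\circ\Phi_r=(R_{f_0},\ell)
\end{equation*}
defines a holomorphic map $\Phi_r$ near $\Sigma_r$, with $|\Phi_r(z)-z|\leq\epsilon(z)$. This map preserves real points and sends $\Sigma_r$ into the critical set of $f_r$.

Put $F_r=H_r\circ f_r$. The functions $F_r\circ\Phi_r$ and $(dF_r)\circ\Phi_r$ are holomorphic and uniformly bounded on $\Sigma_r$. They are $O(\rho^{-1}h_N(C\rho))$ at its real points. By \eqref{gap} and Proposition \ref{annuli}(b), they are $O(e^{-2\tau})$ within $r^{\sigma+1}$ of $\gamma_r(\zeta)$, for $1/8\leq|\zeta|^l\leq1/4$. At such points, Taylor's formula at $\Phi_r(z)$ gives $|F_r(z)|\leq\epsilon(z)^2$. Since $f_r=f_0+\varphi_r\mathsf v+O(|\varphi_r|^2)$, we obtain there
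\begin{equation}\label{firstorder}
|H_r\circ f_0+\varphi_ra_r|\leq\epsilon(z)^2,\quad\text{where } a_r=dH_r(f_0)\,\mathsf v.
\end{equation}

\textit{Fourth step: three circles.} In a chart of $\hS$ at $\hat z_0$, put
\begin{equation*}
\mathcal M(\theta)=\sup\big\{\log|H_r\circ f_0(\gamma_r(\zeta)+v)| : |\zeta|^l=\theta,\ |v|\leq r^{\sigma+2}\big\}.
\end{equation*}
By Proposition \ref{annuli}(a), this function is bounded above on $]1/16,64[$, uniformly in $r$. It is convex with respect to $\log\theta$.

Some derivative of $a$ is non-zero at $\hat z_0$, and the same derivative of $a_r$ at $\gamma_r(\zeta)$ converges to it. By the Cauchy inequalities, for each $\zeta$ there is a vector $v$ with $|v|\leq r^{\sigma+2}$ and $|a_r(\gamma_r(\zeta)+v)|\geq r^C$. When $\zeta^l=i\theta$, we have $|\varphi_r|=\exp(-\tau(1-\theta)+o(\tau))$ at this point. Therefore \eqref{firstorder} gives
\begin{equation*}
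\mathcal M(\theta)=-\tau(1-\theta)+o(\tau)\quad\text{for }\theta=1/8\text{ and }\theta=1/4.
\end{equation*}
By convexity,
\begin{equation*}
\mathcal M(32)\geq\mathcal M(1/4)+7\big(\mathcal M(1/4)-\mathcal M(1/8)\big)=\tau/8+o(\tau).
\end{equation*}
This tends to infinity, which is a contradiction.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $M$ be a strongly regular sequence and let $f:X\to Y$ be an analytic stable map, with $X$ compact. For $s\geq1$, the following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item We have $s\geq\sigma(f)$.
\item Every $\cC_M$ map which is $\cC^\infty$-equivalent to $f$ is $\cC_{M^s}$-equivalent to $f$.
\item Every $\cC_M$ germ which is $\cC^\infty$-equivalent to a germ of $f$ is $\cC_{M^s}$-equivalent to that germ.
\end{enumerate}
\end{thm}
\begin{proof}
Since $f$ is stable, Proposition \ref{obstruction} shows that each of (ii) and (iii) implies (i). We now assume (i) and use the homotopy method of Thom and Mather.

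Let $f'$ be as in (ii). Approximating the smooth diffeomorphisms by analytic ones, we may assume that $f'$ is as close to $f$ as we wish in the $\cC^\infty$ topology. The maps $f_\theta=\pi\circ((1-\theta)f+\theta f')$ are then stable for $\theta$ near $[0,1]$, and they are jointly of class $\cC_M$. Given $(y_0,\theta_0)$, let $S$ be the set of real critical points of $f_{\theta_0}$ above $y_0$. The matrix $A_{f_\theta}$, with parameter $t=(y,\theta)$, is admissible at $S\times\{(y_0,\theta_0)\}$.

Suppose that all these matrices satisfy $(H_a)$. Apply Theorem \ref{division} to $\partial_\theta f_\theta$ and substitute $y=f_\theta(x)$. Near $S\times\{\theta_0\}$, we obtain fields of class $\cC_{M^a}$ such that
\begin{equation}\label{homological}
\partial_\theta f_\theta=-df_\theta\,\xi_\theta+\eta_\theta\circ f_\theta.
\end{equation}
If $S$ is empty, we take $\eta_\theta=0$. Near the other points of the fiber, $df_\theta$ is onto, so \eqref{homological} can be solved there with the same $\eta_\theta$. A partition of unity on $X$ gives a solution above a neighborhood of $(y_0,\theta_0)$. A partition of unity on $Y\times\R$, pulled back by $(x,\theta)\mapsto(f_\theta(x),\theta)$, then gives a global solution in which $\eta$ has compact support. The flows $\phi_\theta$ and $\psi_\theta$ of these fields are of class $\cC_{M^a}$, and $f_\theta\circ\phi_\theta=\psi_\theta\circ f$.

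By Lemma \ref{Hd}, this argument applies with $a=p$. In particular, the family is smoothly trivial. By Proposition \ref{sigma} and Lemma \ref{invariance}, the matrices $A_{f_\theta}$ therefore satisfy $(H_s)$. Running the argument again with $a=s$ proves (ii).

For (iii), place the base points at the origin. After polynomial changes of coordinates, we may assume that $f'-f$ has its components in $\mathfrak m^{p+2}$. Put $f_\theta=f+\theta(f'-f)$. The matrices $A_{f_\theta}$ are admissible at $S=\{0\}$. By Nakayama's lemma, applied to $\cC_M$ germs in $(x,\theta)$, the columns of $A_{f_\theta}(x,0)$ generate all vectors with components in $\mathfrak m^p$. Locally in $\theta$, we can thus write
\begin{equation*}
f'-f=df_\theta\,\xi_0+\sum_{i=1}^pf_{\theta,i}\,g_i
\end{equation*}
with $\xi_0$ and $g_i$ of class $\cC_M$, and $\xi_0=0$ for $x=0$. Theorem \ref{division} gives $g_i=df_\theta\,\xi_i+\eta_i\circ f_\theta$. Then $-\xi_0-\sum f_{\theta,i}\xi_i$ and $\sum y_i\eta_i$ solve \eqref{homological}, and their flows fix the origins. We conclude as before, first with $a=p$ and then with $a=s$.
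\end{proof}

\begin{rem}
Every smooth stable map is equivalent to an analytic one, and so has a well-defined exponent. Consequently, any two smoothly equivalent stable maps of class $\cC_M$ are $\cC_{M^\sigma}$-equivalent, where $\sigma$ is their common exponent. By Section \ref{examples}, the least exponent valid for all stable maps in dimensions $(n,p)$ is $\sigma(n,p)$. It equals $1$ exactly when $p=1$ or $p\geq2n$.
\end{rem}

\begin{rem}\label{localrem}
The proof of (iii) for the germ at a point $x_0$ uses only the stability of this germ and condition $(H_s)$ at $x_0$.
\end{rem}

\subsection{Discussion of examples}

\begin{exam}
By Remark \ref{localrem} and Example \ref{morin}, a Morin singularity $A_k$ of class $\cG^{1+\alpha}$ takes its normal form in coordinates of class $\cG^{1+k\alpha}$. To see that this is optimal for $k\geq2$, apply Theorem \ref{main} with $k-1\leq s<k$ to a stable map whose singularities are $A_1,\dots,A_k$. Statement (iii) fails, and by Remark \ref{localrem} it can fail only at a point of type $A_k$. The cases $k=2$ and $k=3$ are the cusp and the swallowtail mentioned in the Introduction.
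\end{exam}

\begin{exam}
Theorem \ref{main} asserts optimality on the scale $\cC_{M^s}$. For the Whitney umbrella, whose exponent is $2$, an explicit germ shows optimality among all strongly regular classes. By Whitney's extension theorem, there is an even $\cC_M$ germ $g$ with $g(0)=0$ and $g^{(2j)}(0)=(2j)!M_{2j}$ for $j\geq1$. Write $g(x)=G(x^2)$ with $G$ smooth. The germ
\begin{equation*}
(u,x)\mapsto(u,\ x^2,\ ux+g(x))
\end{equation*}
is smoothly equivalent to $(u,x^2,ux)$, and its curve of double values is $\{(0,y,G(y)):y>0\}$. If the equivalence is of class $\cC_N$, this curve is the image of a half-line under a $\cC_N$ diffeomorphism. Hence $G$ agrees with a $\cC_N$ germ for $y\geq0$. Since $G^{(j)}(0)/j!=M_{2j}\geq(M_j)^2$ for $j\geq1$, the class $\cC_N$ must contain $\cC_{M^2}$.
\end{exam}

\end{document}
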